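\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Fourier-Bessel heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp two-sided estimates of the Fourier-Bessel heat kernel due to Ma{\l}ecki, Serafin and \.Z\'orawik, for all $\nu>-1$ and all times. For small times a single reflection describes the kernel near the absorbing endpoint, unless both space variables lie within $O(t)$ of it. In that case the defining series has no significant cancellation and can be estimated directly.
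\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Fix $\nu>-1$ and let $\lambda_{1,\nu}<\lambda_{2,\nu}<\dots$ be the positive zeros of the Bessel function $J_\nu$. The Fourier-Bessel heat kernel is
\begin{equation}\label{eq:def}
G_t^\nu(x,y)=2(xy)^{-\nu}\sum_{n=1}^\infty e^{-\lambda_{n,\nu}^2t}\,\frac{J_\nu(\lambda_{n,\nu}x)J_\nu(\lambda_{n,\nu}y)}{J_{\nu+1}(\lambda_{n,\nu})^2},\qquad x,y\in(0,1),\quad t>0.
\end{equation}
The purpose of this note is to give a simple proof of the following result of Ma{\l}ecki, Serafin and \.Z\'orawik \cite{MSZ}.

\begin{theorem}\label{thm:main}
Let $\nu>-1$. Then, for all $x,y\in(0,1)$ and $t>0$,
\begin{equation}\label{eq:main}
G_t^\nu(x,y)\approx\frac{(1+t)^{\nu+2}}{(t+xy)^{\nu+1/2}}\left(1\wedge\frac{(1-x)(1-y)}{t}\right)\frac1{\sqrt t}\exp\left(-\frac{|x-y|^2}{4t}-\lambda_{1,\nu}^2t\right).
\end{equation}
\end{theorem}

We write $f\approx g$ if $cg\le f\le Cg$. Throughout, the positive constants $c$, $C$ and those implicit in $O(\cdot)$ depend on $\nu$ only.

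Estimates with different constants in the upper and lower Gaussian factors were obtained by Nowak and Roncal \cite{NR1,NR2}. We know of two routes to the exact exponent. The original proof \cite{MSZ} treats the lower and upper bounds separately, each in three regions. It relies on the absolute continuity of Bessel laws with different indices, sharp estimates for Brownian motion in an interval \cite{PSZ}, inequalities for ratios of modified Bessel functions, an absorption argument, and the large-time bounds of \cite{NR1}. The second route combines the comparison with the Jacobi heat kernel found in \cite{NR2} with the sharp Jacobi estimates of Nowak, Sj\"ogren and Szarek \cite{NSS1,NSS2}. These rest on the Dijksma-Koornwinder product formula and its extension; see \cite{NPS} for a unified account. Our proof needs only the strong Markov property and textbook facts about Bessel functions, and it gives the two bounds simultaneously.

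The idea of imitating the reflection principle comes from \cite{MSZ}, where it gives the upper bound for $x\le1/2\le y$. Its two-sided form, Lemma \ref{lem:reflection} below, is essentially due to Serafin \cite[proof of Theorem 4.1]{S}. He used it to find the asymptotics of exit time densities, and relied on \cite{MSZ} for starting points close to $1$. We include a full proof of the lemma. Our observation is that, when one of the points is away from the origin, this lemma alone gives the small-time estimate outside a corner of the form $1-x,\,1-y\le Ct$. This corner is much smaller than the diffusive scale $\sqrt t$. Consequently the terms of \eqref{eq:def} that matter there are all positive, and Taylor's formula is enough to estimate the sum. The easy case of two points near the origin is handled as in \cite{MSZ}. The passage to large times is a standard ground state argument, cf.\ \cite{DS}.

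We work with the probabilistic form of the theorem. Let $p_1(t,x,y)$ be the transition density, with respect to $m(dy)=y^{2\nu+1}dy$, of the Bessel process of index $\nu$ killed at $1$ and, if $\nu<0$, reflected at $0$. Since $G_t^\nu(x,y)=p_1(2t,x,y)$, Theorem \ref{thm:main} is equivalent to the following statement.

\begin{corollary}\label{cor:main}
Let $\nu>-1$. Then, for all $x,y\in(0,1)$ and $t>0$,
\begin{equation}\label{eq:prob}
p_1(t,x,y)\approx\frac{(1+t)^{\nu+2}}{(t+xy)^{\nu+1/2}}\left(1\wedge\frac{(1-x)(1-y)}{t}\right)\frac1{\sqrt t}\exp\left(-\frac{|x-y|^2}{2t}-\frac{\lambda_{1,\nu}^2t}{2}\right).
\end{equation}
\end{corollary}

Section \ref{sec:preliminaries} recalls the classical facts that we use. Section \ref{sec:proof} contains the reflection lemma, the small-time estimate (Proposition \ref{prop:small}) and its extension to all times.

\section{Preliminaries}
\label{sec:preliminaries}

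\subsection{Bessel functions}
We refer to \cite{W} for the formulas in this subsection. The function $h(z)=z^{-\nu}e^{-z}I_\nu(z)$, where $I_\nu$ is the modified Bessel function, is smooth and positive on $[0,\infty)$. We have $(z^{-\nu}I_\nu)'=z^{-\nu}I_{\nu+1}$, and $I_\nu(z)=e^z(2\pi z)^{-1/2}(1+O(1/z))$ as $z\to\infty$. Hence, for some $K=K(\nu)>0$,
\begin{equation}\label{eq:h}
h(z)\approx(1+z)^{-\nu-1/2},\qquad
\left|\frac{zh'(z)}{h(z)}\right|=z\left|\frac{I_{\nu+1}(z)}{I_\nu(z)}-1\right|\le K,\qquad z>0.
\end{equation}

Write $\lambda_n=\lambda_{n,\nu}$. The functions
\[
\phi_n(x)=\sqrt2\,\frac{x^{-\nu}J_\nu(\lambda_nx)}{J_{\nu+1}(\lambda_n)},\qquad n\ge1,
\]
are entire in $x^2$ and form an orthonormal basis of $L^2((0,1),m)$, see \cite{H}. They satisfy
\begin{equation}\label{eq:ode}
\phi_n'(x)=-\sqrt2\,\lambda_n\frac{x^{-\nu}J_{\nu+1}(\lambda_nx)}{J_{\nu+1}(\lambda_n)},\qquad
\phi_n''(x)+\frac{2\nu+1}{x}\,\phi_n'(x)=-\lambda_n^2\phi_n(x).
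\end{equation}
In particular $\phi_n(1)=0$ and $\phi_n'(1)=-\sqrt2\,\lambda_n$. As $\phi_1$ has no zeros in $[0,1)$, it follows that $\phi_1(x)\approx1-x$ on $(0,1)$.

Recall also that $\lambda_n\approx n$ and that $z(J_\nu(z)^2+J_{\nu+1}(z)^2)\to2/\pi$ as $z\to\infty$. Thus $|J_{\nu+1}(\lambda_n)|\approx\lambda_n^{-1/2}$, and the functions $\phi_n$ and $\phi_n'/\lambda_n$ are bounded on compact subsets of $(0,1]$, uniformly in $n$. By \eqref{eq:ode}, $|\phi_n''|\le C\lambda_n^2$ on $[1/3,1]$. Taylor's formula at $1$ now gives
\begin{equation}\label{eq:taylor}
\phi_n(x)=\sqrt2\,\lambda_n(1-x)\bigl(1+O(\lambda_n(1-x))\bigr),\qquad 1/3\le x<1,\quad n\ge1.
\end{equation}

\subsection{Bessel processes}
Let $R$ be the Bessel process of index $\nu$, reflected at $0$ if $\nu<0$, and let $\pr_x$, $\ex_x$ refer to the starting point $x$. It is a strong Markov process with continuous paths. Its transition density with respect to $m$ is (see \cite[Chapter XI]{RY})
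\begin{equation}\label{eq:p}
p(t,x,y)=t^{-\nu-1}\,h\Bigl(\frac{xy}t\Bigr)e^{-(x-y)^2/(2t)}
\approx\frac{e^{-(x-y)^2/(2t)}}{(t+xy)^{\nu+1/2}\sqrt t},\qquad t,x,y>0,
\end{equation}
where the estimate comes from \eqref{eq:h}.

Let $x\in(0,1)$ and let $T$ be the first hitting time of $1$. By the strong Markov property, the measure $\pr_x(T<t,\,R_t\in dy)$ has the $m$-density
\begin{equation}\label{eq:r}
r(t,x,y)=\ex_x\bigl[T<t;\;p(t-T,1,y)\bigr],
\end{equation}
which is continuous in $y\ne1$ by dominated convergence. A path that ends above $1$ must have hit $1$. Therefore
\begin{equation}\label{eq:hunt}
r(t,x,y)=\begin{cases}p(t,x,y)-p_1(t,x,y),&0<y<1,\\ p(t,x,y),&y>1,\end{cases}
\end{equation}
the first line being the Hunt formula.

Finally, we recall why $p_1(2t,x,y)=G_t^\nu(x,y)$. By \eqref{eq:ode} and It\^o's formula for $R^2$, the process $e^{\lambda_n^2t/2}\phi_n(R_t)$ stopped at $T$ is a martingale. Hence
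\begin{equation}\label{eq:eigen}
\int_0^1p_1(t,x,z)\phi_n(z)\,m(dz)=e^{-\lambda_n^2t/2}\phi_n(x).
\end{equation}
Expanding the bounded continuous function $p_1(t,x,\cdot)$ in the basis $(\phi_n)$, we get the locally uniformly convergent series
\begin{equation}\label{eq:series}
p_1(t,x,y)=\sum_{n=1}^\infty e^{-\lambda_n^2t/2}\phi_n(x)\phi_n(y)=G^\nu_{t/2}(x,y).
\end{equation}
In particular, $p_1$ is symmetric in $x$ and $y$.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

For Brownian motion the following formula holds with $\theta=0$, by the reflection principle. Put $A=6K$, with $K$ as in \eqref{eq:h}.

\begin{lemma}\label{lem:reflection}
For $t>0$, $x\in(0,1)$ and $y\in[1/3,1)$ there is $\theta=\theta(t,x,y)\in[-A,A]$ such that
\[
\frac{p_1(t,x,y)}{p(t,x,y)}=1-\exp\left(-\frac{2(1-y)(1-x+\theta t)}{t}\right).
\]
\end{lemma}

\begin{proof}
For $s>0$ and $a\in(0,1]$, formula \eqref{eq:p} gives
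\[
\frac{p(s,a,2-y)}{p(s,a,y)}=\exp\left(-\frac{2(1-a)(1-y)}{s}\right)\frac{h(a(2-y)/s)}{h(ay/s)}.
\]
By \eqref{eq:h}, the logarithm of the last quotient is at most $K\log\frac{2-y}{y}\le A(1-y)$ in absolute value. Taking $a=1$ and using \eqref{eq:r}, we see that $r(t,x,y)/r(t,x,2-y)$ lies between $e^{-A(1-y)}$ and $e^{A(1-y)}$. But $r(t,x,2-y)=p(t,x,2-y)$ by \eqref{eq:hunt}. Taking now $a=x$ and $s=t$, we obtain
\[
\left|\log\frac{r(t,x,y)}{p(t,x,y)}+\frac{2(1-x)(1-y)}{t}\right|\le2A(1-y).
\]
Since $p_1=p-r$, this is the assertion.
\end{proof}

\begin{proposition}\label{prop:small}
There is $t_0=t_0(\nu)>0$ such that
\begin{equation}\label{eq:small}
p_1(t,x,y)\approx\left(1\wedge\frac{(1-x)(1-y)}{t}\right)p(t,x,y),\qquad x,y\in(0,1),\quad 0<t\le t_0.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we may assume that $x\le y$. Let $t\le1\wedge(3A)^{-1}$.

\smallskip
\emph{Case 1: $1-x\ge2At$ and $y\ge1/3$.} Here $1-x+\theta t\approx1-x$, so \eqref{eq:small} follows from Lemma \ref{lem:reflection} and the estimate $1-e^{-v}\approx1\wedge v$, $v>0$.

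\smallskip
\emph{Case 2: $1-x<2At$.} Then $1/3<x\le y$, and both $1-x$ and $1-y$ are $O(t)$. By \eqref{eq:p}, the right-hand side of \eqref{eq:small} is comparable with $(1-x)(1-y)t^{-3/2}$. Inserting \eqref{eq:taylor} into \eqref{eq:series}, we get
\[
\frac{p_1(t,x,y)}{2(1-x)(1-y)}=S_2+O(tS_3+t^2S_4),\qquad\text{where}\quad S_k=\sum_{n=1}^\infty\lambda_n^ke^{-\lambda_n^2t/2}.
\]
Since $\lambda_n\approx n$ and $t\le1$, we have $S_k\approx t^{-(k+1)/2}$ for $k=2,3,4$. Thus $S_2\approx t^{-3/2}$, while the error term is $O(t^{-1})$. This proves \eqref{eq:small} for small $t$.

\smallskip
\emph{Case 3: $y<1/3$.} Now $(1-x)(1-y)/t\ge4/9$, so it suffices to show that $r(t,x,y)\le p(t,x,y)/2$. We have $1-y>2/3$ and $|x-y|<1/3$. Hence, for $0<s\le t$, \eqref{eq:p} gives
\[
p(s,1,y)\le Cs^{-\nu-3/2}e^{-2/(9s)}\le Ce^{-1/(5t)},\qquad
p(t,x,y)\ge\frac{c\,e^{-1/(18t)}}{(t+xy)^{\nu+1}}\ge c\,e^{-1/(18t)}.
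\]
By \eqref{eq:r}, the first bound implies $r(t,x,y)\le Ce^{-1/(5t)}$. For small $t$ this is at most $p(t,x,y)/2$.
\end{proof}

It remains to deduce \eqref{eq:prob}. For $t\le t_0$ it is Proposition \ref{prop:small} combined with \eqref{eq:p}. In particular,
\[
p_1(t_0,z,y)\approx(1-z)(1-y)\approx\phi_1(z)\phi_1(y),\qquad z,y\in(0,1).
\]
For $t>t_0$, the Chapman-Kolmogorov equation, the inequality $p_1\ge0$ and \eqref{eq:eigen} then give
\begin{align*}
p_1(t,x,y)&=\int_0^1p_1(t-t_0,x,z)\,p_1(t_0,z,y)\,m(dz)\approx\phi_1(y)\int_0^1p_1(t-t_0,x,z)\phi_1(z)\,m(dz)\\
&=e^{-\lambda_1^2(t-t_0)/2}\phi_1(x)\phi_1(y)\approx(1-x)(1-y)\,e^{-\lambda_1^2t/2}.
\end{align*}
This is \eqref{eq:prob}, because in this range $1+t\approx t+xy\approx t$, and both $(1-x)(1-y)/t$ and $|x-y|^2/t$ are bounded. Replacing $t$ by $2t$ in \eqref{eq:prob} yields \eqref{eq:main} and completes the proof of Theorem~\ref{thm:main}.\qed

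\end{document}
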